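\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lie}{\mathcal L}
\begin{document}
\title{Regular static solutions without spatial symmetry in Jordan-Brans-Dicke theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Static vacuum solutions of Jordan-Brans-Dicke (JBD) theory are constructed without assuming spherical or axial symmetry. For every $\omega<-3/2$ and every $N\ge5$ we prove that there is a smooth, horizonless, geodesically complete solution with $N$ asymptotically flat ends whose only Killing vector is the static one. For $N\ge6$ it can be chosen to have no spatial isometry at all. The solutions are obtained from electrostatic equilibria by replacing each point charge with a wormhole throat. No such solutions exist for $\omega>-3/2$ or in vacuum general relativity.
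\end{abstract}

\section{Introduction}

An isolated self-gravitating object at rest is usually expected to be round. A scalar field has anisotropic stresses, so one may ask which other shapes it can support. Kozyrev \cite{Kozyrev} raised this question in JBD theory \cite{Jordan,BD} and presented static vacuum solutions of prolate and oblate spheroidal form. They involve $\sqrt{-3-2\omega}$ and belong to the range $\omega<-3/2$. They keep an axis of symmetry, and they are not given on a complete manifold. In the prolate case, for example, the fields vanish or diverge on the focal segment.

Regular non-spherical solutions have been found since \cite{Makita}. To our knowledge, however, all published smooth, complete, asymptotically flat static solutions of these equations are axisymmetric, and those that are not flat have an even number of ends. Our aim is to remove both restrictions. We show that, throughout the range $\omega<-3/2$, the JBD field holds in equilibrium objects with no spatial symmetry whatever, without any matter, strut or singularity. The solutions are obtained by a convergent construction rather than in closed form.

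\section{Static vacuum solutions of Jordan-Brans-Dicke theory without symmetry}

The static spherical vacuum solutions were listed by Brans \cite{Brans}. For $\omega<-3/2$ the theory is conformal to Einstein gravity with a phantom scalar, and the list contains the wormhole of Ellis and Bronnikov \cite{Ellis,Bronnikov}. This wormhole is unique among solutions with two ends under a bound on the asymptotic values of the fields \cite{Yaz,NMT}. In five dimensions there are biaxially symmetric solutions beyond that bound \cite{NMT}.

In four dimensions, the spheroidal ring wormholes of \cite{GV} have a singular ring. The multi-centre solutions of \cite{Gibbons} need no symmetry but are singular at the centres. Aligned wormholes were superposed in \cite{Clement84,EKS}, and Cl\'ement \cite{Clement16} showed that such a superposition is never asymptotically flat in all its sheets. The work closest to ours is that of Makita, Izumi, Yoshida and Uemichi \cite{Makita}, who found regular axisymmetric solutions with an even number of ends. Charged versions appear in \cite{Makita2}.

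Our method borrows three ideas. Necks are placed at a balanced configuration, as in the constructions of constant mean curvature and minimal surfaces by Kapouleas and Traizet \cite{Kap,Traizet}. The gauge is fixed by DeTurck's device \cite{DeTurck}. Forces are measured by surface integrals, following Einstein, Infeld and Hoffmann \cite{EIH}.

\paragraph{Field equations and results.}
With signature $(-,+,+,+)$ the vacuum action is
\[
S=\int d^4x\sqrt{-g}\,\Big(\phi R-\frac{\omega}{\phi}\nabla_\mu\phi\nabla^\mu\phi\Big),
\]
and for $\omega\ne-3/2$ the field equations are
\[
R_{\mu\nu}=\frac{\omega}{\phi^2}\nabla_\mu\phi\nabla_\nu\phi+\frac1\phi\nabla_\mu\nabla_\nu\phi,\qquad \nabla_\mu\nabla^\mu\phi=0 .
\]
Write a static metric as $\phi^{-1}(-e^{2U}dt^2+e^{-2U}\gamma)$, where $\gamma$ is a Riemannian three-metric. The equations take the standard form
\begin{equation}\label{static}
\Ric\gamma=2\,dU^2+(\omega+\tfrac32)(d\ln\phi)^2,\qquad \Delta_\gamma U=\Delta_\gamma\ln\phi=0 .
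\end{equation}
For $\omega<-3/2$ fix real constants $a,b$ with $2a^2+(\omega+\frac32)b^2=-2$. Then
\begin{equation}\label{JBD}
ds^2=-e^{(2a-b)\chi}dt^2+e^{-(2a+b)\chi}\gamma,\qquad \phi=e^{b\chi}
\end{equation}
is a vacuum JBD solution whenever
\begin{equation}\label{main}
E:=\Ric\gamma+2\,d\chi^2=0,\qquad \Delta_\gamma\chi=0 .
\end{equation}
We call the solution \emph{regular with $N$ ends} if $\gamma$ and $\chi$ are smooth on a connected manifold without boundary which consists of a compact set and $N$ asymptotically flat ends. In each end we require coordinates $\xi$ in which $\gamma-\delta$ and $\chi-\mathrm{const}$ are $O(|\xi|^{-3/4})$, with corresponding decay of three derivatives. Here $\delta$ is the Euclidean metric.

Charges $q_1,\dots,q_n\ne0$ at distinct points $p_1,\dots,p_n\in\R^3$ feel the Coulomb forces
\[
F_i(p,q)=\sum_{j\ne i}q_iq_j\frac{p_i-p_j}{|p_i-p_j|^3}.
\]
The total force and torque vanish, so $F=(F_1,\dots,F_n)$ lies in
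\[
V(p)=\Big\{(v_i):\ \sum v_i=0,\ \sum p_i\times v_i=0\Big\}.
\]
An \emph{equilibrium} is a zero of $F$. We call it \emph{nondegenerate} if the points are not collinear and the differential of $F$ with respect to $(p,q)$ has rank $3n-6$. The image of the differential is then $V(p)$.

\begin{theorem}\label{T1}
Let $(p^*,q^*)$ be a nondegenerate equilibrium of $n$ charges, and let $\Gamma$ be the finite group of Euclidean isometries preserving the set $\{p_i^*\}$. For every sufficiently small $\ep>0$ there is a solution \eqref{JBD}, on $\R\times(\R^3\setminus\{n\text{ points}\})$, which is regular with $n+1$ ends and has throats near the points $p_i^*/\ep$. It is horizonless and geodesically complete. The isometry group of a slice $t=\mathrm{const}$ is isomorphic to a subgroup of $\Gamma$, and every Killing vector of the space-time is a constant multiple of $\partial_t$.
\end{theorem}

The shape of the solution is made precise by \eqref{approx}, \eqref{solved} and \eqref{balance} below.

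\begin{theorem}\label{T2}
For every $\omega<-3/2$ and every $N\ge5$, vacuum JBD theory has a horizonless, geodesically complete static solution, regular with $N$ ends, whose only Killing vectors are the multiples of $\partial_t$. For $N\ge6$ there is one whose only isometries are $t\mapsto\pm t+\mathrm{const}$.
\end{theorem}

\paragraph{Equilibria of charges.}

\begin{lemma}\label{L1}
Nondegenerate equilibria exist for every $n\ge4$. For $n\ge5$ there is one with trivial $\Gamma$.
\end{lemma}

\begin{proof}
Put unit charges at unit vectors $p_1,p_2,p_3$ forming an equilateral triangle in the plane $z=0$, and put $q_4=-1/\sqrt3$ at $p_4=0$. This is an equilibrium. Vary $p_4$ by $v$ and $q_j$ by $s_j$ for $j\le3$, and set $s=\sum s_j$ and $m=\sum s_jp_j$. The variation of $3\sqrt3F_i$ is
\[
s\,p_i-m+3v-9(p_i\cdot v)p_i,\qquad i=1,2,3 .
\]
Suppose that all three vanish. Then $3v-m$ is parallel to each $p_i$, so $3v=m$ and $s=9p_i\cdot v$. Summing gives $s=0$. Hence $v=m=0$ and all $s_j=0$. The rank is therefore $6$.

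Let $\Pi$ be the orthogonal projection onto $V(p)$ at the equilibrium under consideration. It is injective on the nearby spaces $V(p')$, so near the equilibrium $\Pi F=0$ is equivalent to $F=0$. By the implicit function theorem, every nearby triangle belongs to a nondegenerate equilibrium.

In the equilateral case the potential $\Psi=\sum q_j/|x-p_j|$ satisfies, on the positive $z$-axis,
\[
z^2\partial_z\Psi=3^{-1/2}-3z^3(1+z^2)^{-3/2}.
\]
This has a simple zero at $z=1/\sqrt2$. By threefold symmetry and harmonicity, that point is a nondegenerate critical point of $\Psi$. It persists when we make the triangle slightly scalene.

Now take any nondegenerate equilibrium whose potential $\Psi$ has a nondegenerate critical point. Add a charge $\kappa$ at a point $p_{n+1}$ near it, and consider the equations
\[
\Pi(F_1,\dots,F_n)=0,\qquad \nabla\Psi(p_{n+1})=0 .
\]
Here $\Psi$ is still the potential of the first $n$ charges. At $\kappa=0$ the differential is block triangular and onto, so the equations can be solved for small $\kappa$. Since $F_{n+1}=-\kappa\nabla\Psi(p_{n+1})$, for $\kappa\ne0$ the solution is an equilibrium of rank $3n-3$. It is thus nondegenerate.

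The Hessian $H$ of $\Psi$ at the critical point is traceless, so one eigenvalue $\mu_1$ has the sign opposite to that of the other two, $\mu_2$ and $\mu_3$. Take $\kappa=\mu_1\sigma^3$ with $\sigma\to0^+$. The gradient of the new potential at $p_{n+1}+\sigma y$, divided by $\sigma$, converges smoothly for $y\ne0$ to $Hy-\mu_1y/|y|^3$. This field vanishes at a unit eigenvector for $\mu_1$. Its derivative there has the nonzero eigenvalues $3\mu_1$, $\mu_2-\mu_1$, $\mu_3-\mu_1$. So the new potential again has a nondegenerate critical point, and the step can be repeated.

Take all perturbations small. Then the triangle stays scalene, $p_4$ stays near $0$, and $p_5,\dots,p_n$ lie near $(0,0,1/\sqrt2)$. The sides of the triangle are the three largest distances, so each element of $\Gamma$ fixes its vertices. For $n\ge5$ the reflection in its plane does not preserve the set.
\end{proof}

\paragraph{Three identities.}
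For a symmetric tensor write $\widehat S=S-\frac12(\operatorname{tr}S)\gamma$. For a vector field or one-form write $DW=\frac12\Lie_W\gamma$. The Bianchi and Ricci identities give
\begin{equation}\label{bianchi}
\dv\widehat E=2\Delta\chi\,d\chi,\qquad 2\dv\widehat{DW}=\Delta W+\Ric(W),
\end{equation}
where $\Delta=\nabla^i\nabla_i$. If $\dv\widehat S=0$, then for any vector field $X$ and compact region $O$ with outer normal $\nu$,
\begin{equation}\label{gauss}
\oint_{\partial O}\widehat S(X,\nu)=\frac12\int_O\langle\widehat S,\Lie_X\gamma\rangle .
\end{equation}
Finally, let $G'(h)$ be the Einstein tensor linearized at $\delta$, and let $K$ be a Euclidean Killing vector. If $h$ is defined near a sphere, then on that sphere
\begin{equation}\label{flat}
\oint G'(h)(K,\nu)=0 .
\end{equation}
To see this, extend $h$ over the ball and apply \eqref{gauss} to the divergence-free tensor $G'(h)$.

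\paragraph{The approximate solution.}
Rescale the equilibrium so that $|p_i^*-p_j^*|>5$ for $i\ne j$, and let $(p,q)$ be close to $(p^*,q^*)$. Constants $C,c>0$ below do not depend on $(p,q)$ or on small $\ep$. Put
\[
x_i=p_i/\ep,\qquad r_i=|x-x_i|,\qquad M=\R^3\setminus\{x_1,\dots,x_n\},
\]
and define
\begin{equation}\label{approx}
\Phi=\sum_i\frac{q_i}{r_i},\qquad \Omega=1+\Phi^2,\qquad \gamma_0=\Omega^2\delta,\qquad \chi_0=2\arctan\Phi .
\end{equation}
Fields of this form are known as time-symmetric initial data \cite{IDP}. Since $\Phi$ is harmonic, the conformal transformation formulas give
\begin{equation}\label{E0}
\Delta_{\gamma_0}\chi_0=0,\qquad
E(\gamma_0,\chi_0)=\frac2\Omega\big(3\,d\Phi^2-\Phi\,\partial^2\Phi-|\partial\Phi|^2\delta\big).
\end{equation}
For a single term $\Phi_i=q_i/r_i$ the bracket vanishes. This is the Ellis solution $(\gamma_i,\chi_i)$. It has an \emph{outer} end $r_i\to\infty$ and an \emph{inner} end $r_i\to0$. In the inner end the coordinates $\xi=q_i^2(x-x_i)/r_i^2$ give $\gamma_i=(1+q_i^2/|\xi|^2)^2\delta$.

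Set
\[
\tau=\tfrac34,\qquad d=\min_i r_i,\qquad \rho=d+1/d .
\]
For a covariant tensor of rank $m$, taken in Cartesian components, let $C^k_s$ be the space with norm
\[
\|T\|_{k,s}=\sup_{x\in M}\ \rho^s(1+d^{-2})^{-m}\,\big\|T(x+d(x)\,\cdot\,)\big\|_{C^{k,1/2}(B_{1/2})}.
\]
We have $\Omega\asymp1+d^{-2}$ and $|\partial^j\Phi|\le C_jd^{-1-j}$. So this is the H\"older form of the condition $|\nabla^jT|_{\gamma_0}\le C\rho^{-s-j}$ for $j\le k$, and Schauder estimates hold uniformly on the rescaled balls. When we write $T=O(\rho^{-s})$, the corresponding bounds on the derivatives that we use are included. The same definitions with $n=1$ apply to the Ellis solution.

Only cross terms survive in the bracket in \eqref{E0}, and their components are $O(\ep d^{-3})$. Hence
\begin{equation}\label{error}
E(\gamma_0,\chi_0)=O(\ep\rho^{-3}).
\end{equation}
Let $M_i=\{0<r_i\le1/\ep\}$, let $\Sigma_i$ be its boundary sphere, and let $M_0=\{d\ge1/\ep\}$. Directly from \eqref{approx},
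\begin{equation}\label{compare}
\gamma_0-\gamma_i=O(\ep/\rho)\ \text{ on }M_i,\qquad \gamma_0-\delta=O(\ep/\rho)\ \text{ on }M_0 .
\end{equation}

We shall also need a barrier. For $v(r)=(r+r^3)^{-1/4}$ the function $\mu=rv'/v$ decreases from $-\frac14$ to $-\frac34$. Thus $r^2\Delta_\delta v/v=r\mu'+\mu(\mu+1)\le-\frac3{16}$. The function $\psi=\Omega^{-1/2}\sum v(r_i)$ therefore satisfies
\begin{equation}\label{barrier}
\psi\asymp\rho^{-\tau},\qquad
\Delta_{\gamma_0}\psi=\Omega^{-5/2}\big(\Delta_\delta-\Omega^{-2}|\partial\Phi|^2\big)\sum v(r_i)\le-c\rho^{-2-\tau}.
\end{equation}

Fix a smooth cutoff $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We look for $\gamma=\gamma_0+h$ and $\chi=\chi_0+f$, with $u=(h,f)$ in
\[
\mathcal X=C^3_\tau\times\big(C^3_\tau\oplus\operatorname{span}\{\zeta(r_1),\dots,\zeta(r_n)\}\big).
\]
Thus the value of $\chi$ at each inner end is free to change. Let $W=\dv\widehat h$, computed with $\gamma_0$, and define
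\[
\mathcal F(u)=\big(E(\gamma,\chi)-D_\gamma W,\ \Delta_\gamma\chi\big)\in\mathcal Y:=C^1_{\tau+2}\times C^1_{\tau+2}.
\]
Its linearization at $u=0$ is
\begin{equation}\label{L}
\begin{split}
Lu=\big(&-\tfrac12\Delta h+\mathrm{Rm}*h+2(d\chi_0\otimes df+df\otimes d\chi_0),\\
&\ \Delta f-\langle h,\nabla^2\chi_0\rangle-\langle W,d\chi_0\rangle\big),
\end{split}
\end{equation}
where $\mathrm{Rm}*h$ stands for contractions of $h$ with the curvature.

\paragraph{Perturbations of one throat.}
On the Ellis solution, let $\mathcal K$ be the space of smooth vector fields $X$ with $DX\in C^3_\tau$ and $\dv\widehat{DX}=0$.

\begin{lemma}\label{L2}
\textup{(i)} The space $\mathcal K$ has finite dimension. In each end, every $X\in\mathcal K$ has the form $K+O(\rho^{-\tau})$ with $K$ a Euclidean Killing vector, and $DX=O(\rho^{-1-\tau})$.

\textup{(ii)} Let $\mathcal Z$ be a space of smooth compactly supported symmetric tensors which is dual to $D\mathcal K$ under the pairing $\int\langle\widehat Z,DX\rangle$. Then the map $(u,Z)\mapsto Lu-(Z,0)$ from $\mathcal X\oplus\mathcal Z$ to $\mathcal Y$ has a bounded right inverse.
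\end{lemma}

Such a space $\mathcal Z$ exists by (i), because $Z\mapsto\widehat Z$ is invertible in three dimensions.

\begin{proof}
In this proof $(\gamma,\chi)$ is the Ellis solution.

(i) In either end $\gamma=\Omega^2\delta$ with $\partial\Omega=O(\rho^{-3})$, and
\[
\Lie_X\delta=2\Omega^{-2}DX-2X(\ln\Omega)\delta .
\]
The second derivatives of $X$ are combinations of first derivatives of $\Lie_X\delta$. So
\[
|\partial^2X|\le C\big(\rho^{-1-\tau}+\rho^{-3}|\partial X|+\rho^{-4}|X|\big).
\]
Gronwall's inequality along rays shows that $\partial X$ is bounded. The equation $\Delta X+\Ric(X)=0$ then gives $\Delta_\delta X=O(\rho^{-3})$. After subtracting a Newton potential we are left with a harmonic field of at most linear growth. Thus $X$ is affine up to $O(\rho^{-\tau})$, and the affine part $K$ is Killing because $\Lie_X\delta\to0$.

Rotations preserve $\gamma$, and translations have $DK=O(\rho^{-3})$. This gives the bound on $DX$. Since $\Ric\le0$, the function $|X|^2$ is subharmonic. So $X$ is determined by its two affine parts.

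(ii) The operator $\Delta:C^3_\tau\to C^1_{\tau+2}$ is invertible on tensors. Indeed, the inequality $\Delta|T|\ge-|\Delta T|$ and the barrier \eqref{barrier} bound the solutions of Dirichlet problems on an exhaustion, and the maximum principle gives uniqueness. The other terms in \eqref{L} are compact, since they are of lower order and
\[
\mathrm{Rm}=O(\rho^{-4}),\qquad d\chi=O(\rho^{-2}),\qquad \nabla^2\chi=O(\rho^{-3}).
\]
The space $\mathcal X$ has one extra dimension, so $L$ is Fredholm of index $1$.

We claim that $\dim\ker L\le1+\dim D\mathcal K$. Let $Lu=0$, so that $u$ is smooth. The linearization of \eqref{bianchi} gives $\Delta W+\Ric(W)=0$, and $W=0$ by the maximum principle. Hence $u$ solves the linearization of \eqref{main}. After a rescaling, and a change of the sign and origin of $\chi$, the background is
\[
\gamma=dr^2+(1+r^2)\gamma_{S^2},\qquad \chi=\arctan r .
\]

Put $\lambda=|d\chi|$. Let $A^\circ$ be the traceless second fundamental form of the level sets of $\chi$, and $\nabla^T$ the gradient along them. Bochner's formula gives, up to terms linear in $E$, $\Delta\chi$ and $d\Delta\chi$,
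\[
(\Delta+\lambda^2)(\lambda^{1/2}-\cos\chi)=\tfrac12\lambda^{-3/2}\big(\lambda^2|A^\circ|^2+\tfrac12|\nabla^T\lambda|^2\big).
\]
On the background, $\lambda^{1/2}-\cos\chi$, $A^\circ$ and $\nabla^T\lambda$ all vanish. So the variation $y$ of $\lambda^{1/2}-\cos\chi$ is gauge invariant and satisfies $(\Delta+\lambda^2)y=0$. Its spherical harmonic components obey
\[
\frac{d^2y_l}{d\chi^2}=\Big(\frac{l(l+1)}{\cos^2\chi}-1\Big)y_l .
\]
Moreover $y=f\sin\chi+O(\rho^{-\tau})$, which tends to zero at one end and to a constant at the other. For $l\ge1$ the maximum principle gives $y_l=0$, and $y_0$ must be a multiple of $\cos\chi$. The rescaling $(h,f)=(\gamma,0)$ solves the linearization of \eqref{main} and has $y=-\frac14\cos\chi$. Subtracting a multiple of it, we make $y=0$.

Next subtract a pure gauge perturbation $(\Lie_X\gamma,X\chi)$, with no growth condition on $X$. Choose the radial part of $X$ to make $f=0$. Choose the tangential part, by integration in $r$, to remove the mixed components of $h$. Then $y=0$ means $h_{rr}=0$.

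In this gauge, the equation $\Delta\chi=0$ shows that the mean curvature of the spheres is not varied. By the Codazzi equation, the variation of $A^\circ$ is a traceless divergence-free tensor on $S^2$, so it vanishes. Thus the shape operator is not varied, and $h=(1+r^2)k$ with $k$ independent of $r$. By the Gauss equation, $k$ does not vary the curvature of $S^2$. Write $k=\Lie_Y\gamma_{S^2}+2w\gamma_{S^2}$. Then $(\Delta_{S^2}+2)w=0$, so $2w\gamma_{S^2}=-\Lie_{\nabla w}\gamma_{S^2}$, and $k$ is pure gauge too.

It follows that on a subspace of $\ker L$ of codimension at most one we have $h=2DX$. Here $X\in\mathcal K$, because $W=0$. An element of $\ker L$ is determined by $h$, since $h=0$ in \eqref{L} forces $df=0$. This proves the claim. The range of $L$ therefore has codimension at most $\dim\mathcal Z$.

It remains to show that $Lu=(Z,0)$ with $Z\in\mathcal Z$ implies $Z=0$. In this case the variation of $E$ is $E'=DW+Z$, and $\dv\widehat{E'}=0$. In each end $\widehat{E'}=G'(h)+O(\rho^{-3-\tau})$. By (i), \eqref{gauss} and \eqref{flat}, we get $\int\langle\widehat{E'},DX\rangle=0$ for all $X\in\mathcal K$. Integration by parts gives $\int\langle\widehat{DW},DX\rangle=0$. So $Z$ pairs to zero with $D\mathcal K$, and $Z=0$.
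\end{proof}

\paragraph{Joining the throats.}
Fix a space $\mathcal Z_i$ as in Lemma \ref{L2} for the charge $q_i^*$. Carry it to the nearby Ellis solutions by translation and dilation.

\begin{lemma}\label{L3}
For small $\ep$, and $(p,q)$ in a neighbourhood of $(p^*,q^*)$ independent of $\ep$, there are a smooth $u\in\mathcal X$ and $Z=\sum Z_i$ with $Z_i\in\mathcal Z_i$, such that
\begin{equation}\label{solved}
E=D_\gamma W+Z,\qquad\Delta_\gamma\chi=0,\qquad \|u\|_{\mathcal X}+\|Z\|\le C\ep .
\end{equation}
They depend continuously on $(p,q)$.
\end{lemma}

\begin{proof}
First let $(p,q)=(p^*,q^*)$, and let $L_i$ be the operator of the $i$th Ellis solution. Put
\[
\theta_i=\zeta(\ep r_i)\ \ (i\ge2),\qquad \theta_1=1-\sum_{i\ge2}\theta_i,\qquad
\eta_i=\prod_{j\ne i}\big(1-\zeta(\sqrt\ep\,r_j)\big).
\]
On the support of $\theta_i$ we have $\eta_i=1$ and $r_i\asymp d$, so the norms of $M$ and of the $i$th Ellis solution are equivalent there. On the support of $\eta_i$ the former are bounded by a constant times the latter.

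Given $S\in\mathcal Y$, solve $L_iu_i-(Z_i,0)=\theta_iS$ by Lemma \ref{L2}, and put $u=\sum\eta_iu_i$. Then $\|u\|+\|Z\|\le C\|S\|$ and
\[
Lu-(Z,0)-S=\sum_i\big([L,\eta_i]u_i+\eta_i(L-L_i)u_i\big).
\]
The commutator is supported where $r_j\asymp\ep^{-1/2}$ for some $j\neq i$. There $u_i=O(\ep^\tau)\|S\|$, so its contribution has norm at most $C\ep^{\tau/2}\|S\|$. On the support of $\eta_i$ we have $d^k|\partial^k(\Phi-\Phi_i)|\le C_k\sqrt\ep$. So the second term has norm at most $C\sqrt\ep\|S\|$. A Neumann series now gives a right inverse $Q$ of $(u,Z)\mapsto Lu-(Z,0)$, bounded uniformly in $\ep$.

For nearby $(p,q)$, pull the problem back by the diffeomorphism
\[
x\mapsto x+\sum_i\zeta(\ep|x-x_i^*|)\Big[x_i-x_i^*+\Big(\frac{q_i}{q_i^*}-1\Big)(x-x_i^*)\Big],\qquad x_i^*=p_i^*/\ep .
\]
The spaces $\mathcal X$, $\mathcal Y$, $\mathcal Z_i$ are then fixed, and $\mathcal F$ depends continuously on $(p,q)$. The operator $L$ changes in norm by $O(|p-p^*|+|q-q^*|)$, uniformly in $\ep$.

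Since $\rho\ge2$, the weighted norms are multiplicative. Hence the second derivative of $\mathcal F$ is uniformly bounded on a fixed small ball of $\mathcal X$. Also $\|\mathcal F(0)\|\le C\ep$ by \eqref{error}. With $(u,Z)=QS$, the map
\[
S\mapsto S-\mathcal F(u)+(Z,0)
\]
is therefore a uniform contraction of a ball of radius $C\ep$. Its fixed point gives \eqref{solved} and is continuous in $(p,q)$. The system is elliptic and $Z$ is smooth, so $u$ is smooth.
\end{proof}

\paragraph{Balance of forces.}
For the fields of Lemma \ref{L3} we have $\dv\widehat E=0$. By \eqref{compare} and \eqref{solved},
\begin{equation}\label{close}
\gamma-\gamma_i=O(\ep\rho^{-\tau})\ \text{ on }M_i,\qquad \gamma-\delta=O(\ep\rho^{-\tau})\ \text{ on }M_0 .
\end{equation}
In the coordinates of any of the $n+1$ ends, $\widehat E=G'(\gamma-\delta)+O(\rho^{-2-2\tau})$. Since $2\tau>1$, identity \eqref{flat} shows that
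\begin{equation}\label{infinity}
\oint\widehat E(X,\nu)\to0\quad\text{at infinity whenever } X=K+O(\rho^{-\tau}).
\end{equation}

Define $J_i\in\R^3$ by $J_i\cdot e=\oint_{\Sigma_i}\widehat E(e,\nu)$ for constant vectors $e$. On $\Sigma_i$ we have $\gamma-\delta=O(\ep^{1+\tau})$, $d\Phi=O(\ep^2)$ and $d\chi=2d\Phi+O(\ep^{2+\tau})$. Thus
\[
\widehat E=G'(\gamma-\delta)+4\big(2\,d\Phi^2-|\partial\Phi|^2\delta\big)+O(\ep^{4+\tau}).
\]
The first term has no Euclidean flux, by \eqref{flat}. The bracket is the electrostatic stress tensor, and its flux is $8\pi\ep^2F_i$. Using the normal and area element of $\gamma$ instead of $\delta$ changes the flux by $O(\ep^{2+2\tau})$. Hence
\begin{equation}\label{force}
J_i=32\pi\ep^2\big(F_i(p,q)+O(\ep^\tau)\big).
\end{equation}

Let $\Pi$ project orthogonally onto $V(p^*)$. By nondegeneracy, $\Pi F$ is a local coordinate on some $(3n-6)$-dimensional plane through $(p^*,q^*)$. The remainder in \eqref{force} is continuous in $(p,q)$. Brouwer's fixed point theorem therefore gives parameters with
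\begin{equation}\label{balance}
\Pi J=0,\qquad |p-p^*|+|q-q^*|\le C\ep^\tau .
\end{equation}

\begin{lemma}\label{L4}
For these parameters and small $\ep$, both $Z$ and $W$ vanish. Thus $(\gamma,\chi)$ solves \eqref{main}.
\end{lemma}

\begin{proof}
Put $z=\|Z\|$. We bound $W$ by $z$, then $z$ by $|J|$, and finally $|J|$ by a small multiple of $z$.

\emph{Step 1.} By \eqref{bianchi} and \eqref{solved},
\[
\Delta_\gamma W+\Ric(W)=-2\dv\widehat Z,\qquad \Ric\gamma\le E\le C\ep\rho^{-2}\gamma .
\]
So, where $W\ne0$,
\[
\Delta_\gamma|W|\ge-C\ep\rho^{-2}|W|-Cz\rho^{-2-\tau}.
\]
The inequality \eqref{barrier} persists for $\Delta_\gamma$. Since $W\in C^2_{1+\tau}$, the ratio $|W|/\psi$ attains its maximum $m$. If $m>0$, then $\Delta_\gamma|W|\le m\Delta_\gamma\psi$ at the maximum, and hence $cm\le C\ep m+Cz$. Thus $m\le Cz$. Schauder estimates give
\begin{equation}\label{Wa}
\|W\|_{2,\tau}\le Cz,\qquad |E|\le Cz\rho^{-1-\tau}.
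\end{equation}

In the ends this can be improved. Suppose that a function $w$ on $\R^3$ has finite $C^{2,1/2}$ norm with decay weight $(1+|\xi|)^{-1-\tau}$. Then $\int\Delta_\delta w=0$, so
\[
w(\xi)=-\frac1{4\pi}\int\Big(\frac1{|\xi-\xi'|}-\frac1{|\xi|}\Big)\Delta_\delta w(\xi')\,d^3\xi' .
\]
Estimating the Newton potential in this form gives $\|w\|_{2,1+\tau}\le C\|\Delta_\delta w\|_{0,3+\tau}$, with weight function $1+|\xi|$.

Apply this to the components of $(1-\zeta(|\xi|/R))W$. Here $\xi$ is the inverted coordinate in an inner end, or $\xi=\ep x$ in the end of $M_0$. For a fixed large $R$, the tensor $Z$ vanishes on $|\xi|\ge R$. There $\Delta_\gamma+\Ric$, rescaled in the second case, differs from $\Delta_\delta$ by an operator of norm $O(R^{-\tau})$, which can be absorbed. The cutoff terms are bounded by \eqref{Wa}. We obtain
\begin{equation}\label{Wb}
|E|\le Cz\rho^{-2-\tau}\ \text{ for }r_i\le1,\qquad |E|\le Cz\ep^{-1}\rho^{-2-\tau}\ \text{ on }M_0 .
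\end{equation}

\emph{Step 2.} Let $D_i$ be the operator $D$ of $\gamma_i$. Let $X$ run over elements of $\mathcal K$ for which the tensors $D_iX$ form a fixed basis of $D_i\mathcal K$. Subtracting a rotation, we may assume that $X=e+O(\rho^{-\tau})$ at the outer end, with $e$ constant.

Apply \eqref{gauss} to $E$ and $X$ on $M_i$. The inner end contributes nothing, by \eqref{infinity}. By \eqref{Wa}, the flux through $\Sigma_i$ is $J_i\cdot e+O(z\ep^{2\tau-1})$, and $2\tau-1=\frac12$. By \eqref{close}, the difference $\frac12\Lie_X\gamma-D_iX$ is $O(\ep\rho^{-1-\tau})$ for $r_i\ge1$ and $O(\ep\rho^{-\tau})$ for $r_i\le1$. Also
\[
E=Z_i+D_iW+O(\ep z\rho^{-1-2\tau}).
\]
By \eqref{Wa} and \eqref{Wb}, replacing $\gamma$ by $\gamma_i$ throughout the volume integral changes the integrand by $O(\ep z\rho^{-2-2\tau})$. This has integral $O(\ep z)$. Thus
\[
\int_{M_i}\langle\widehat{Z_i}+\widehat{D_iW},D_iX\rangle_{\gamma_i}=J_i\cdot e+O(z\sqrt\ep).
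\]
Since $\dv\widehat{D_iX}=0$, the term containing $W$ equals $\oint_{\Sigma_i}\widehat{D_iX}(W,\nu)$, which is $O(z\sqrt\ep)$. The remaining term is the nondegenerate pairing of Lemma \ref{L2}. Hence $z\le C|J|+Cz\sqrt\ep$, and for small $\ep$
\begin{equation}\label{zJ}
z\le C|J| .
\end{equation}

\emph{Step 3.} Let $K=e+\ep\,e'\times x$ with $|e|,|e'|\le1$. On $M_0$ we have $\Lie_K\gamma=O(\ep^2\rho^{-\tau})$. So \eqref{gauss}, \eqref{infinity} and \eqref{Wb} give
\[
\sum_i\oint_{\Sigma_i}\widehat E(K,\nu)=O(\ep z).
\]
On $\Sigma_i$ write $K=e+e'\times p_i+\ep Y_i$, where $Y_i=e'\times(x-x_i)$. This rotation preserves $\gamma_i$, so $\Lie_{Y_i}\gamma=O(\ep\rho^{-\tau})$ on $M_i$. By \eqref{gauss} on $M_i$, together with \eqref{infinity}, \eqref{Wa} and \eqref{Wb},
\[
\Big|\oint_{\Sigma_i}\widehat E(Y_i,\nu)\Big|\le C\ep z\Big(1+\int_1^{1/\ep}\rho^{1-2\tau}d\rho\Big)\le Cz\sqrt\ep .
\]
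Consequently
\[
\sum_iJ_i\cdot(e+e'\times p_i^*)=O(z\sqrt\ep+\ep^\tau|J|).
\]
The vectors $(e+e'\times p_i^*)_i$ span the orthogonal complement of $V(p^*)$, and $J$ lies in this complement by \eqref{balance}. So $|J|\le Cz\sqrt\ep$. With \eqref{zJ} this forces $z=0$ for small $\ep$. Then $W=0$ by \eqref{Wa}.
\end{proof}

\paragraph{Asymptotic flatness and absence of symmetry.}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L4}, the fields \eqref{JBD} solve the vacuum JBD equations. By \eqref{solved} and \eqref{close} they are regular with $n+1$ ends. Since $\chi$ is bounded, $\phi$ and $-g_{tt}$ lie between positive constants. So there is no horizon, and the spatial metric $k=e^{-(2a+b)\chi}\gamma$ is complete. Along a geodesic, $g_{tt}\dot t$ and the norm of the tangent are constant. Hence $\dot t$ and the spatial speed are bounded, and the geodesic is complete.

To find the isometries of $k$, let $\ep\to0$ and consider $\ep^2k$. Fix $s>0$. On $\{\ep d\ge s\}$ it converges in $C^3$ to $\delta$, in the coordinates $\ep x$. On the part $\{\ep|\xi|\ge s\}$ of each inner end it converges to a constant multiple of $\delta$, in the coordinates $\ep\xi$. What is left consists of $n$ necks of diameter $O(s)$. So $(M,\ep^2k)$ converges, as a pointed metric space, to the space $T$ formed by a central $\R^3$ with another Euclidean space attached at each $p_i^*$.

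The curvature of $k$ is $O(\rho^{-2})$ uniformly. On each neck, $k$ converges to a complete metric with two ends, which cannot be flat. An isometry therefore sends some point with bounded $\rho$ to a point with bounded $\rho$, and so moves it by a bounded distance in $\ep^2k$. By the Arzel\`a--Ascoli theorem, any sequence of isometries with $\ep\to0$ has a subsequence converging to an isometry of $T$.

The $p_i^*$ are the only points whose removal disconnects $T$, and only the central sheet contains more than one of them. So the limit preserves the central sheet and acts there as an element of $\Gamma$. The convergence is $C^1$ on compact subsets of $\R^3\setminus\{p_i^*\}$, because the second derivatives of an isometry are controlled by its first derivatives and the Christoffel symbols.

Fix a $\Gamma$-invariant finite union of closed balls in $\R^3\setminus\{p_i^*\}$. For small $\ep$, every isometry of $k$ is $C^1$-close there to exactly one element of $\Gamma$. This defines a homomorphism into $\Gamma$. Let $I$ be in its kernel. All powers of $I$ are then $C^1$-close to the identity on one of the balls. For $x$ near its centre and $v=I(x)-x$, this gives
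\[
|I^{m+1}(x)-I^m(x)-v|\le\tfrac12|v|,\qquad\text{hence}\qquad |I^m(x)-x|\ge\tfrac12m|v| .
\]
The last left-hand side is bounded in $m$, so $v=0$. An isometry that fixes an open set is the identity. Thus the homomorphism is injective.

Finally, the slices $t=\mathrm{const}$ are totally geodesic. The tangential part of a space-time Killing vector is therefore a Killing vector of $k$. It vanishes, since $k$ is complete and has a finite isometry group. A Killing vector proportional to $\partial_t$ is a constant multiple of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Theorem \ref{T1} to the equilibria of Lemma \ref{L1} with $n=N-1$. An isometry of the space-time preserves the direction of $\partial_t$, so it permutes the slices and induces an isometry of $k$. For $N\ge6$ the latter is the identity, and only $t\mapsto\pm t+\mathrm{const}$ remains.
\end{proof}

The situation for $\omega>-3/2$, and in Einstein's theory where $\phi$ is constant, is different for a well-known reason. There \eqref{static} gives $\Ric\gamma\ge0$. By the Bishop--Gromov theorem, a complete metric with nonnegative Ricci curvature and an asymptotically flat end is Euclidean. Then \eqref{static} makes $U$ and $\phi$ constant, and the space-time is Minkowski space. So the threshold $-3/2$ in Theorem \ref{T2} is sharp.

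\section{Discussion}

For $\omega<-3/2$, a regular static vacuum configuration of JBD theory need not be spherical, spheroidal or even mirror symmetric. Every nondegenerate equilibrium of point charges gives such a configuration, and the number of ends can be odd. The equilibrium condition is also necessary for solutions of this shape: if $E=0$, then \eqref{force} gives $F=O(\ep^{3/4})$. There is no conflict with the negative result of \cite{Clement16}. That result concerns linear superpositions with $2^n$ sheets, whereas here each throat opens into a sheet containing no other throat.

The solutions of \eqref{main} can be used in other theories through the known sigma-model correspondence \cite{Clement84,Clement16}. The metric $-dt^2+\gamma$ solves Einstein's equations with a phantom scalar, and
\[
\gamma+\cos2\chi\,(dy^2-dt^2)+2\sin2\chi\,dt\,dy
\]
is a smooth vacuum solution in five dimensions.

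In the range $\omega<-3/2$ the scalar has negative kinetic energy in the Einstein frame. We make no claim about stability or about applications to stars and galaxies. Three non-collinear charges cannot be in equilibrium, so the construction needs at least five ends. Whether regular solutions without an axis of symmetry exist with two, three or four ends is not decided here.

\end{document}
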